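# Isoperiodic foliation of connected strata with a double pole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in every connected stratum of meromorphic 1-forms with one double pole and at least two zeros, the homologically marked forms with a given non-trivial period character form a connected set. There is no restriction on the genus and no genericity assumption on the character: real, discrete and non-injective characters are all covered. We deduce a description of all leaf closures of the isoperiodic foliation in terms of the symplectic group. When there are two zeros, we also determine the Veech groups of the leaves with lattice periods.

## 1. Introduction

### 1.1. Period characters and isoperiodic fibers

Let $H$ be the first integral homology group of a once-punctured surface of genus $g\ge1$, with intersection form $\langle\cdot,\cdot\rangle$. Let $\mu=(m_1,\dots,m_k)$ be positive integers with sum $2g$. We write $\mathcal H(\mu,-2)$ for the stratum of meromorphic 1-forms with one double pole and labelled zeros of orders $m_i$.

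A *marking* of a form is a symplectic identification of its homology with $H$. By integration, a marked form has a *period character* $\rho\colon H\to\mathbb C$. The trivial character never occurs, because a primitive of the form would be a map of degree one to the sphere.

The period map is a submersion. Its fiber over $\rho$, in the space of marked forms, is the *isoperiodic fiber* $\mathfrak F(\rho,\mu)$, of complex dimension $k-1$. The components of the fibers, and their images in the stratum, are the *leaves* of the isoperiodic foliation.

### 1.2. Connectedness of the fibers

Faraco, Tahar and Zhang [FTZ] proved that each non-trivial character determines a single leaf of $\mathcal H(1,1,-2)$. We determine all the strata with one double pole that have this property.

**Theorem 1.1.** *Let $k\ge2$ and let $\rho\colon H\to\mathbb C$ be any non-trivial character. Then $\mathfrak F(\rho,\mu)$ is non-empty, and it is connected if and only if the stratum $\mathcal H(\mu,-2)$ is connected.*

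By Boissy's classification [B, Theorems 1.1 and 1.2], the stratum is disconnected unless

$$\mu=(1,1),\qquad\text{or}\qquad \text{some } m_i \text{ is odd and } \mu\ne(g,g).\tag{$*$}$$

We prove that all fibers are connected under $(*)$. This includes every stratum with a simple zero. The core of the proof is the case of two zeros, where the leaves are only complex curves.

The dynamics of the foliation is thereby reduced to a linear action. For a symplectic basis $(\alpha_i,\beta_i)$, put $\operatorname{vol}(\rho)=\sum\operatorname{Im}\big(\overline{\rho(\alpha_i)}\rho(\beta_i)\big)$.

**Corollary 1.2.** *Assume $(*)$. The closure of a leaf with character $\rho$ consists of the forms whose character lies in the closure of the $\mathrm{Sp}(H)$-orbit of $\rho$. If $g\ge3$ and $\operatorname{vol}(\rho)\neq0$, these are the forms of the same volume whose period group lies in $\overline{\rho(H)}$ and meets each of its components.*

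### 1.3. Veech groups of isoperiodic leaves

When $k=2$, the relative period makes each leaf a translation surface. Its *Veech group* is the group of derivatives of its orientation-preserving affine homeomorphisms. The next theorem extends the lattice case of the computation in [FTZ] to every genus.

**Theorem 1.3.** *Assume $(*)$ and $g\ge2$. Let $\Gamma\subset\mathbb C$ be a lattice and let $d\in\mathbb Z$. Exactly one leaf of $\mathcal H(\mu,-2)$ has period group $\Gamma$ and volume $d\cdot\operatorname{area}(\mathbb C/\Gamma)$. If $k=2$, its Veech group is $\mathrm{SL}(\Gamma)\cong\mathrm{SL}(2,\mathbb Z)$.*

We do not count the components of the fibers in disconnected strata, and we do not determine the homeomorphism type of the leaves.

### 1.4. Discussion on related works

For holomorphic forms, connectedness of isoperiodic fibers was established by McMullen in low genus [Mc] and by Calsamiglia, Deroin and Francaviglia in general [CDF], with the orders of the zeros left free. The passage from connectedness to leaf closures is their transfer principle. Forms with simple poles are treated in [CD, ACD]. In non-principal holomorphic strata, Winsor obtained connectedness for generic periods [W1], and classified leaf closures in connected strata outside a proper subvariety [W2].

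For one double pole, Krichever, Lando and Skripchenko [KLS] introduced a combinatorial model for forms with real periods. Nenasheva [N] proved connectedness in the principal stratum when $\rho$ is real and injective. The case $g=1$ is [FTZ].

Our argument borrows several ideas. The half-planes swept out by our flows generalize the cylinder chambers of [FTZ], and the reduction to real periods uses the contraction flow of that paper. Our slides are Schiffer variations, close to the Vassiliev moves of [KLS]. Linking boundary pieces indexed by homological data follows the plan of [CDF], and realizing groups of twists by small steps along a leaf appears in [W2]. The main new ingredient is a way to reach the boundary in every leaf, whatever rational relations hold among the periods (§§3–4).

### 1.5. Organization of the paper

In §2 we encode real leaves by ribbon graphs. In §3 we show that the two zeros can always be made to collide along a single saddle connection. In §4 we produce, in any leaf, a closed saddle connection of a standard kind that is much shorter than the other edges of the graph. In §5 we show that all such forms lie in one leaf. The results of the introduction are proved in §6.

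## 2. Geometry of real leaves

Until §6, all characters are real and non-trivial.

### 2.1. Diagrams

A *diagram* is a connected ribbon graph with oriented edges. It has finitely many edges of positive length, called *letters*, one incoming infinite ray and one outgoing infinite ray.

We require incoming and outgoing half-edges to alternate around each vertex, so that the corners are alternately *top* and *bottom* corners. We also require that following the edges through the top corners gives a single line containing every edge, and likewise for the bottom corners.

Glue an upper half-plane to the top line and a lower half-plane to the bottom line. The result is a form with one double pole and real periods, whose zeros all have the same *height* $\operatorname{Im}\int\omega$. Every such form arises in this way. A vertex with $2m+2$ half-edges is a zero of order $m$, and we allow $m=0$.

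The *type* of a diagram is its graph, without lengths or marking. The diagrams of one type form an open cone. We write $|x|$ for the length of a letter $x$. Markings are carried along all deformations.

### 2.2. Flows

Colour each vertex black or white, using both colours. A letter is *monochrome* or *mixed* according to the colours of its ends. A mixed letter is *forward* if it runs from black to white, and *backward* otherwise.

Let $M$ be the 1-manifold obtained by joining the edges through the top corners at black vertices and the bottom corners at white vertices. We view these corners as black and white points of $M$. Define $M'$ by the opposite choice. Each of $M$ and $M'$ consists of one line and some circles. Every component carries both colours, since otherwise it would be the whole top or bottom line.

Raising the white zeros by $s>0$ inserts a band $M\times[0,s]$ into the surface. Shear this band by $t$ and lower the zeros again. We call this isoperiodic deformation the *flow along $M$ by time $t$*. It translates the white points of $M$ by $t$ and preserves the cyclic order of the corners at each vertex.

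Points may pass through one another during a flow. We only require that no white point lands on a black point. A small positive flow lengthens the forward letters and shortens the backward ones. Lowering the white zeros gives the flow along $M'$.

Two coloured diagrams are *equivalent* if they are joined by finitely many flows. With two zeros, a leaf is a union of half-planes with coordinates $(t,s)$, glued along intervals of diagrams. In that case two diagrams are equivalent if and only if they lie in the same leaf.

### 2.3. One-vertex diagrams

Fix $a\ge b\ge1$ with $a+b=2g$, and put $r=\gcd(a,b)$. The black zero will have order $a$ and the white zero order $b$.

A one-vertex diagram $Y$ of genus $g$ has $4g+2$ half-edges. Its letters form a basis of $H$, and $|x|=\rho(x)$. Two letters have intersection number $\pm1$ if their ends alternate around the vertex, in which case we call them *linked*. Otherwise their intersection number is $0$.

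The ends of a letter $\alpha$ divide the other half-edges into two *sides*, of sizes $2w$ and $2w'$ with $w+w'=2g$. Neither side is empty, since the top and bottom lines do not close up. We write $w(\alpha)$ for half the size of the side that follows the outgoing end counterclockwise.

Let $I$ be an interval of $2b+1$ consecutive half-edges. *Opening $Y$ along $I$ by $t$* means splitting the vertex into a white vertex carrying $I$ and a black vertex carrying the rest, joined by a new letter $e$ of length $t$. The inverse operation is *collapsing* $e$.

We say that $I$ *cuts* a letter if it contains exactly one of its ends. To preserve the periods, a cut letter is shortened by $t$ if its end in $I$ is at even distance from the extremities of $I$, and lengthened by $t$ otherwise. One may equally prescribe the black interval, of size $2a+1$, with the same rule.

A flow that carries the ends of $e$ past each other moves $I$ by one step, in one direction for $M$ and in the other for $M'$. Hence all small openings of $Y$ are equivalent, and we regard $Y$ as a member of their class.

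Suppose that $I$ cuts and shortens $\alpha$, and that all other shortened letters are longer than $\alpha$. Opening by $|\alpha|$ then collapses $\alpha$, and $e$ takes over its name and its homology class. We call this a *slide along $\alpha$*. It carries the other half-edges of $I$ from one end of $\alpha$ to the other, each staying on its side of $\alpha$. A carried half-edge changes its letter by $\pm\alpha$. The sign is determined by its orientation and by the end of $\alpha$ that it leaves.

*Convention.* The letter $C$ denotes constants depending only on $g$. We write $T_\alpha$ for the transvection $x\mapsto x+\langle x,\alpha\rangle\alpha$.

**Lemma 2.1.** *Let $\alpha$ be a letter of $Y$. The following operations are compositions of slides.*

1. *The larger side of $\alpha$ can be rotated cyclically by steps of $2b$ half-edges, in either direction, as long as all lengths stay positive. A full revolution acts by $T_\alpha^{\pm1}$. In particular, if $\beta$ is linked with $\alpha$ and the remaining letters are longer than $C|\alpha|$, then $\beta$ can be replaced by $\beta+\alpha$, the remaining lengths changing by at most $C|\alpha|$.*
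2. *If all other letters are longer than $C|\alpha|$, then either side can be rotated by any even number of half-edges, the other side rotating as well, and $T_\alpha^{\pm r}$ can be applied. Lengths change by at most $C|\alpha|$.*
3. *If $r=1$, $\beta$ is linked with $\alpha$, and the remaining letters are longer than $C|\beta|$, then we can arrange $w(\alpha)=1$ without changing the classes $\alpha$ and $\beta$.*

*Proof.* For (1), let $I$ consist of one end of $\alpha$ and the adjacent $2b$ half-edges of the larger side. For the last assertion, choose the direction that lengthens $\beta$, and stop once the end of $\beta$ has been carried.

For (2), record the net numbers $(i,j)$ of pairs of half-edges carried from the outgoing to the incoming end of $\alpha$ on the two sides. The result depends only on $(i,j)$. The vector $(w,w')$ has no effect, and $(w,0)$ acts by $T_\alpha^{\pm1}$. A slide adds $\pm(u,b-u)$, where $0\le u\le w$ and $0\le b-u\le w'$, and at least two consecutive values of $u$ are allowed. Together with $(w,w')$, these vectors generate the lattice $\{i+j\equiv0 \bmod r\}$. It contains $(1,-1)$ and $(rw,0)$.

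For (3), a side of $\alpha$ with at least $2b+2$ half-edges contains an interval of size $2b+1$ that cuts and shortens $\beta$. The corresponding slide along $\beta$ transfers $2b$ half-edges to the other side of $\alpha$. The same holds with $a$ in place of $b$. So $w(\alpha)$ can be replaced by $w(\alpha)\pm b$ modulo $2g$ whenever this residue is non-zero. Since $\gcd(b,2g)=1$, these steps connect all non-zero residues. ∎

**Lemma 2.2.** *For every non-empty open cone $U\subset\operatorname{Hom}(H,\mathbb R)$, there are $\gamma_n\in\mathrm{Sp}(H)$ such that $(\rho\circ\gamma_n)/n$ converges to a point of $U$.*

*Proof.* We have $(\rho\circ T_v^{\pm n})/n\to\pm\rho(v)\langle\cdot,v\rangle$. The directions of the vectors $v\in H$ with $\rho(v)\ne0$ are dense. ∎

### 2.4. The main case

Sections 3–5 prove the following statement by induction on $g$.

**Theorem 2.3.** *Let $a,b$ be odd, with $a>b$ or $a=b=1$. For every non-trivial real character $\rho$, the fiber $\mathfrak F(\rho,(a,b))$ is connected.*

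The case $a=b=1$ is due to [FTZ], and we recall the argument of §9.1 there. By Legendre's relation, each marked elliptic curve carries a unique form $(A+B\wp)\,dz$ with character $\rho$. Outside a discrete set of curves, this form has a double pole and two simple zeros. So the fiber with unlabelled zeros is connected. Opening a one-vertex diagram along two complementary intervals gives the two labellings of one form, so the labelled fiber is connected too.

## 3. Families of diagrams

A *family* is a sequence of equivalent diagrams of one type, together with scales $L=L_n>0$ such that $|x|/L$ converges for every letter $x$. A letter is *long* if this limit is positive, and *short* otherwise. A family is *pure* if its short letters are monochrome.

*Convention.* We pass to subsequences freely, and $\delta$ denotes a sufficiently small positive constant.

**Lemma 3.1.** *The equivalence class of any coloured diagram contains:*

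1. *a diagram with a unique shortest forward letter;*
2. *a family whose short letters are exactly the monochrome letters.*

*Proof.* Consider finitely many circles of bounded length, and let $\varepsilon>0$. By the pigeonhole principle there is $K$ such that every interval $[T,KT]$ contains a time at which each circle is rotated by less than $\varepsilon$. We choose all flow times below in this way for the circles without long letters, so that these circles keep their combinatorics.

Take a diagram $G$ with the least possible number of mixed letters. A long positive flow along $M$ puts all white points of its line after the black ones. So we may assume that this line has a single mixed letter $y$, which is forward.

The line of $M'$ now also begins with a black point and ends with a white one. By minimality it has a single mixed letter $x_0$, since otherwise a long flow along $M'$ would remove some. Such a flow makes $x_0$ long. This proves the case $j=0$ of the following assertion.

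$(P_j)$ *There is a family of the type of $G$, with $L\to\infty$, in which $x_0,\dots,x_{2j}$ are long and all other lengths stay between two positive constants. The letters $x_{2i}$ are forward and the letters $x_{2i+1}$ are backward. For $i<j$, the pair $\{x_{2i},x_{2i+1}\}$ is the set of mixed letters of a circle of $M$, and $\{x_{2i+1},x_{2i+2}\}$ is that of a circle of $M'$.*

Assume $(P_j)$ and $x_{2j}\ne y$. Then $x_{2j}$ lies on a circle of $M$, and it is the only long letter there. Flow along $M$ by a bounded time exceeding the length of the rest of that circle. Its white points all pass ahead of its black points, so it now has exactly two mixed letters. By minimality it had two before, namely $x_{2j}$ and a backward letter $x_{2j+1}$. The type is unchanged, $x_{2j}$ is now bounded, and $x_{2j+1}$ is long.

Being backward, $x_{2j+1}$ lies on a circle of $M'$, where it is the only long letter. Flow along $M'$ by a time in $[\delta L,K\delta L]$. The same argument shows that this circle has exactly two mixed letters, $x_{2j+1}$ and a forward letter $x_{2j+2}$. Both are now long, and so is $x_{2j}$. This gives $(P_{j+1})$.

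The process ends with $x_{2c}=y$ for some $c$. Two mixed letters that are consecutive on the top line lie on a common component of $M$ or of $M'$. Hence $x_0,\dots,x_{2c}$ are all the mixed letters, and $(P_c)$ proves (2). If $c=0$, statement (1) is clear. Otherwise $y$ is the only forward letter that is not long in $(P_{c-1})$, which proves (1). ∎

Given a pure family, contract the short letters in the top and bottom lines and divide the lengths by $L$. The limit is a coloured diagram, possibly with more vertices, which we call the *limit diagram*. Its 1-manifolds $M$ and $M'$ are the limits of those of the family.

**Lemma 3.2.** *Every finite sequence of flows of the limit diagram lifts to the family. The short letters keep their lengths and their positions at the vertices. If the family has two vertices, its class contains a family of one-vertex diagrams with the same short letters, none of them cut by the white interval.*

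*Proof.* Multiply the flow times by $L$. A string of short letters is monochrome, so it moves rigidly. After each flow, the black and white strings are at distances comparable to $L$, so no short letter is subdivided.

For the last assertion, apply Lemma 3.1(1) to the limit diagram and lift the flows. Then flow backwards until the shortest forward letter collapses. All other long letters remain long. ∎

The lifting applies to every diagram of the given type whose normalized lengths are close enough to the limit. We also use it in this form.

## 4. Producing a short letter

From now until the end of §5, $a>b$ are odd and Theorem 2.3 is known in smaller genus. Let $\mathfrak L$ be a leaf of $\mathfrak F(\rho,(a,b))$.

### 4.1. One short letter

**Proposition 4.1.** *The leaf $\mathfrak L$ contains a family of one-vertex diagrams with exactly one short letter.*

*Proof.* The valences of the two vertices differ by at least four, so every diagram has a monochrome letter. By Lemma 3.1(2), there are pure families with at least one short letter. Choose one whose number $s\geq1$ of short letters is minimal. By Lemma 3.2 it suffices to show that $s=1$. Suppose $s\ge2$.

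*Step 1: bringing the zeros together.* Pass to a one-vertex family by Lemma 3.2. Move the white interval step by step, and stop just before an end of a short letter enters or leaves it. Open along this interval by a very small amount.

The resulting family has $s$ short monochrome letters and one short mixed letter $e$. On $M$ or on $M'$, at least one neighbour of $e$ is short. Exchanging the colours, or $M$ and $M'$, we may assume that $e$ is forward, that $\lambda,e,\lambda'$ are consecutive on $M$, and that $\lambda$ or $\lambda'$ is short.

*Step 2: crossing the collision.* Flow along $M$ until the ends of $e$ have just passed each other. The edges $\lambda,e,\lambda'$ are replaced by edges $f_1,f_2,f_3$, with

$$|\lambda|=|f_1|+|f_2|,\qquad |\lambda'|=|f_2|+|f_3|.$$

The letter $f_2$ is short and backward. The edge $f_1$ is short and forward if $\lambda$ is short, and is not short otherwise. The same holds for $f_3$ and $\lambda'$. In terms of the old half-edges:

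- $f_1$ runs from the start of $\lambda$ to the end of $e$;
- $f_2$ runs from the start of $\lambda'$ to the end of $\lambda$;
- $f_3$ runs from the start of $e$ to the end of $\lambda'$.

A path of short letters in $M'$ may therefore lead from $f_1$ to $f_2$, or from $f_2$ to $f_3$. It cannot lead directly from $f_2$ to $f_1$ or from $f_3$ to $f_2$, because the old $M'$ would then contain a monochrome circle. So no circle of $M'$ consists of short letters.

Call a maximal path of short letters in $M'$ a *strand*, and let $j\in\{1,2,3\}$ be the number of strands containing a mixed letter. Flow along $M'$ by $\delta L$. Each of these $j$ strands separates into a black path and a white path joined by a long letter, and so loses one short letter. We obtain a pure family with $s+1-j$ short letters.

By minimality, either $j=1$, or $j=3$ and $s=2$. In the second case both $\lambda$ and $\lambda'$ are short.

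*Step 3: we may assume that both neighbours are short.* Suppose that $j=1$ and, say, only $\lambda'$ is short. The strand contains $f_2\,\sigma\,f_3$, where $\sigma$ is a black path. This path contains a letter, since otherwise the black vertex would have order zero.

Instead of flowing by $\delta L$, flow along $M'$ just until the white points of the strand have passed $\sigma$. The family again has $s$ short monochrome letters and one short mixed letter, and now both neighbours of that letter on $M'$ are short. We restart Step 2 with this family.

*Step 4: the case $s\ge3$.* Here $j=1$. Before the crossing, the strand of $e$ has the form

$$\cdots\lambda\;\sigma\;e\;\tau\;\lambda'\cdots,$$

where $\sigma$ is a black path and $\tau$ is a white path. Each contains a letter, as in Step 3. After the crossing, the strand reads $\cdots f_1\,\tau\,f_2\,\sigma\,f_3\cdots$.

Flow along $M'$ until $\tau$ has just passed $\sigma$. We recover the original type, with $|\lambda|$ increased by $|\tau|$ and $|\lambda'|$ increased by $|\sigma|$. The other short monochrome letters are unchanged, and the long letters change by $O(|\sigma|+|\tau|)$.

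Repeat this operation about $\delta L/(|\sigma|+|\tau|)$ times, and then lengthen $e$ by a flow. The result is a pure family with $s-1$ or $s-2$ short letters, a contradiction.

*Step 5: the case $s=2$.* Let $p\ne q$ be the current orders of the black and white vertices. Return to the family before the crossing and collapse $e$. Number the half-edges modulo $2p+2q+2$ so that the white interval is $[0,2q]$, the ends of $\lambda'$ are $0$ and $d'$, and the ends of $\lambda$ are $2q+1$ and $2q+1+d$. Here $d$ and $d'$ are odd, with $3\le d'\le2q-1$ and $3\le d\le2p-1$. This description is symmetric in the two colours.

- If $d\ne d'$, we may assume $d'<d$. The interval $[d'+1,\;d'+1+2q]$ cuts and lengthens $\lambda$, and contains no end of $\lambda'$.
- If $d=d'$, we may assume $p>q$. The interval $[d-2-2q,\;d-2]$ cuts and lengthens $\lambda'$, and contains no end of $\lambda$.

In both cases, opening by $\delta L$ gives a pure family with one short letter. This contradicts $s=2$. ∎

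### 4.2. A short handle

**Proposition 4.2.** *The leaf $\mathfrak L$ contains a pure family with exactly two short letters, which are black and linked.*

*Proof.* Let $\alpha$ be the short letter given by Proposition 4.1. Some letter is linked with $\alpha$, since the intersection form is unimodular. Rotate the larger side of $\alpha$ as in Lemma 2.1(1), in a direction that shortens this letter. Stop when some letter other than $\alpha$ first becomes shorter than $C|\alpha|$, with $C$ large.

The short letters are now $\alpha$ and letters $\beta_1,\dots,\beta_m$ linked with $\alpha$, where $m\ge1$. All the $\beta_i$ were being shortened, so their ends on a given side of $\alpha$ have the same orientation. They are still long enough, compared with $\alpha$, for a bounded number of applications of Lemma 2.1(2).

View the larger side of $\alpha$ as cyclically ordered. It has $2w$ half-edges, with $w\ge g>b$. Consider windows of $2b+1$ consecutive half-edges whose extremities are oriented oppositely to the ends of the $\beta_i$. Such a window contains $b$ consecutive half-edges among the $w$ that are oriented like those ends. By Lemma 2.1(2), any window can be made into an actual interval of the diagram.

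If $m\ge2$, choose a window containing the end of $\beta_1$ but not that of $\beta_2$. Opening along it by $\delta L$ lengthens every $\beta_i$ that it cuts, and leaves $\alpha$ and the other $\beta_i$ black. By Lemma 3.2 we return to a one-vertex family with a smaller $m\ge1$.

Once $m=1$, open by $\delta L$ along a window that misses $\beta_1$. ∎

### 4.3. A short letter with a minimal side

**Proposition 4.3.** *The leaf $\mathfrak L$ contains a family of one-vertex diagrams whose only short letter $\alpha$ satisfies $w(\alpha)=1$.*

*Proof.* Let $\alpha,\beta$ be the short letters given by Proposition 4.2.

If $r=1$, pass to a one-vertex family and arrange $w(\alpha)=1$ by Lemma 2.1(3). Then make $\beta$ long by Lemma 2.1(1).

Suppose now that $r>1$. Then $b\ge3$ and $a-2>b$. Two linked loops form a ribbon graph with one boundary component, so the limit diagram has two vertices, of orders $a-2$ and $b$. The induction hypothesis applies to it.

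Fix a one-vertex type of genus $g-1$ having a letter $\gamma$ with $w(\gamma)=1$. For example, take the type with top line $e_1e_2e_3e_4\cdots$ and bottom line $e_2e_1e_4e_3\cdots$. Fix a white interval containing the ends of $\gamma$ and the two half-edges between them.

By induction and Lemma 2.2, the limit diagram is equivalent, up to scale, to the openings of a dense set of diagrams $x$ of this type. Lift the flows by Lemma 3.2 and collapse the new letter $e$. We obtain one-vertex families in $\mathfrak L$ whose short letters are $\alpha,\beta$ and whose long letters converge to $x$. Since $\alpha$ and $\beta$ are attached to the black vertex, we still have $w(\gamma)=1$. There are finitely many types, so for one type $\pi$ the limits $x$ are dense in an open set $U$.

Let $Z$ be the closure of the set of positive multiples of the diagrams in $\mathfrak L$. The closure is taken in the disjoint union of the open cones of two-vertex types.

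*We claim that $Z$ has non-empty interior.* Write the limit lengths as $(x,y)$, where $y$ corresponds to $(\alpha,\beta)$. We start at $(x,0)$. Slide along $\alpha$, by a number of steps that restores the type $\pi$, until $y=(0,\delta)$. Then use Lemma 2.1(1) to apply any word in the operations

$$(\alpha,\beta)\mapsto(\alpha+\beta,\beta),\qquad(\alpha,\beta)\mapsto(\alpha,\alpha+\beta).$$

By Euclid's algorithm, this reaches every small positive vector $y$ of rational slope. The other coordinates become $x+c$, where $|c|\le C|y|$. Both $c$ and the final type depend only on $y$.

Hence the closures of the normalized length vectors, over the finitely many one-vertex types, cover an open subset of $\mathbb R^{2g}$. One of these closures has interior, and opening proves the claim.

The claim holds for every leaf with a real character. Flows are local homeomorphisms of the cones, so the boundary $\partial Z$ is invariant under flows and scaling. It is closed and nowhere dense. If it contained a diagram, the claim applied to the leaf of that diagram would give a contradiction. So $\partial Z$ is empty, and $Z$ is a union of whole cones.

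In particular, $Z$ contains the cone of the opening of $\pi$ used above. In that cone choose diagrams of $\mathfrak L$ in which $e$ is much shorter than $\gamma$, and $\gamma$ is much shorter than the other letters, which have nearly equal lengths. Collapsing $e$ gives the required family. ∎

## 5. Leaves near a short letter

### 5.1. Bases and moves

Let $\alpha\in H$ be primitive with $\rho(\alpha)>0$. An *$\alpha$-diagram* is a marked one-vertex diagram with character $\rho$ that has a letter of class $\alpha$ with $w(\alpha)=1$. It is *$R$-thin* if all its other letters have length at least $R|\alpha|$.

Contracting $\alpha$ splits off a vertex $m$ of order zero. Erasing $m$ leaves a one-vertex diagram $Y_0$ of genus $g-1$, which we call the *base*. It is marked by $H_0=\alpha^\perp/\mathbb Z\alpha$. Its character is not fixed by $\rho$.

Conversely, one recovers the type of an $\alpha$-diagram by inserting $\alpha$ into one line at $m$, and into the other line at a corner of $Y_0$. Any edge can contain $m$, and any corner of the appropriate kind can be used.

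Two markings of such a type that agree on $\alpha$ and on the base differ by an element of the group $N$ of isometries fixing $\alpha$ and acting trivially on $H_0$. This group is generated by $T=T_\alpha$ and the maps

$$E_\gamma(x)=x+\langle x,\alpha\rangle\gamma+\langle x,\gamma\rangle\alpha,\qquad\gamma\in\alpha^\perp .$$

It is a central extension of $H_0$ by $\langle T\rangle$, and

$$[E_\gamma,E_{\gamma'}]=T^{\pm2\langle\gamma,\gamma'\rangle}.\tag{5.1}$$

The element $T$ shifts $m$ by $|\alpha|$. The elements $E_\gamma$ add arbitrary integer multiples of $|\alpha|$ to the lengths of the base. So every open cone of marked bases contains the bases of arbitrarily thin $\alpha$-diagrams.

Put $(p,d)=(b-2,a)$ if $b\ge3$, and $(p,d)=(a-2,1)$ if $b=1$. Theorem 2.3 holds by induction for two zeros of orders $p$ and $d$. Equivalence of bases will always refer to these orders. Sufficiently thin $\alpha$-diagrams admit three kinds of moves.

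**Move 1 (shifting).** By Lemma 2.1(2), we can shift $m$ along its edge by multiples of $r|\alpha|$. We can also change the corner at which $\alpha$ is attached.

**Move 2 (following).** Any equivalence between two bases lifts to $\alpha$-diagrams over nearby bases. Indeed, suppose it begins with an opening along an interval of size $2d+1$. The complementary interval has at least three half-edges, so we can move the corner of attachment into its interior. Put $m$ in general position and open. Then $\alpha$ is monochrome, and Lemma 3.2 lifts the flows.

**Move 3 (hopping).** Let $h,h',h''$ be consecutive half-edges of the base. Suppose $m$ lies on $h$ at distance $D$ from the vertex, where $D$ is small compared with the letters of the base and large compared with $|\alpha|$.

Open along the interval of size $2d+1$ that starts with $h,h',h''$. Flow until the new letter has length $2D$, along whichever of $M,M'$ contains the corner $(h,h')$. The point $m$ passes to $h'$. Now flow back along the other 1-manifold, which contains the corner $(h',h'')$. We return to the same base, up to $O(|\alpha|)$, with $m$ on $h''$. Thus $m$ can hop between any two half-edges of the same orientation.

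### 5.2. One leaf for each class

**Lemma 5.1.** *Every unmarked one-vertex diagram $Y_0$ of genus $g-1$ lies in an open cone $U$ for which there is an $R$ with the following property. For every $\alpha$ and every marking of this type by $H_0$, all $R$-thin $\alpha$-diagrams with base in $U$ are equivalent.*

*Proof.* The set of $Y_0$ with this property is open, and by Move 2 it is invariant under equivalence. By induction and Lemma 2.2, every $Y_0$ is equivalent to an element of any given open cone. So it suffices to treat a diagram $Y_0$ whose lengths are rationally independent.

Fix a letter $x$ of $Y_0$ and a corner of attachment. By Moves 1 and 3, every thin $\alpha$-diagram with base near $Y_0$ can be brought to the corresponding type, with $m$ near the middle of $x$. We regard $N$ as acting on the lattice spanned by the letters of this type.

Call $\nu\in N$ *realized* if every sufficiently thin such diagram, with marking $\varphi$, is equivalent to the one with marking $\varphi\circ\nu\circ T^{rj}$. Here $j$ is chosen so that $m$ is again near the middle of $x$. The realized elements form a subgroup containing $T^r$.

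Any fixed sequence of moves that returns to the same type, with the same marking of the base, realizes an element of $N$. Indeed, each move changes the marking by a fixed linear map preserving $\alpha$, except for the shifts. These contribute variable powers of $T^r$, which commute with such maps. The image of the realized element in $H_0$ is, up to sign, the class of the loop traced by $m$.

Let $x_1,x_2$ be letters of $Y_0$. We can shift $m$ to the incoming end of $x_1$, hop to the incoming end of $x_2$, shift to the outgoing end of $x_2$, and hop to the outgoing end of $x_1$. This realizes $x_1-x_2$. So we obtain every class whose coefficients, in the basis of letters, have sum zero.

To obtain the remaining classes, consider any opening of $Y_0$. The bottom line arises from $M$ by reconnecting at a vertex of odd order, which is an odd permutation. Hence $M$ has an even number of components, and so contains a circle. There are thus at least three mixed letters, with both directions present.

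Consequently the opening shortens some letter and cuts at least one other. The shortest shortened letter $\lambda$ is unique, by rational independence. Sliding along $\lambda$ gives an equivalent base whose letters include $\lambda$ and $x'\pm\lambda$, for some letter $x'\ne\lambda$ of $Y_0$. By Move 2, their difference is realized too, and its coefficient sum is $\pm1$.

The realized subgroup therefore surjects onto $H_0$. By (5.1) it contains $T^2$. It also contains $T^r$, and $r$ is odd. So it is all of $N$.

Finally, take two sufficiently thin $\alpha$-diagrams whose bases have the same marking and lie in a small convex cone around $Y_0$. After normalization they differ by an element of $N$. Write its image in $H_0$ as a sum of basis vectors and their negatives, ordered so that the partial sums stay at bounded distance from the straight segment. The intermediate diagrams are then thin, with bases near $Y_0$, so each step is an equivalence. What remains is a power of $T$, which is realized one step at a time. ∎

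**Proposition 5.2.** *For each $\alpha$ there is a leaf $\mathfrak L_\alpha$ that contains all the $\alpha$-diagrams in Lemma 5.1, for all $Y_0$ and all markings. Every leaf of $\mathfrak F(\rho,(a,b))$ is of the form $\mathfrak L_\alpha$.*

*Proof.* Lemma 5.1 assigns a leaf to each marked base. This assignment is locally constant, since thin $\alpha$-diagrams exist over every open cone. By Move 2 it is invariant under equivalence. By induction it therefore depends only on the character of the base.

By Lemma 2.2 every non-trivial character occurs. We thus have a locally constant function on $\operatorname{Hom}(H_0,\mathbb R)\setminus\{0\}$. This space is connected, so the function is constant.

For the last assertion, use the family of Proposition 4.3. Its bases converge projectively, and its members become arbitrarily thin. The class of the short letter may vary along the family, but $U$ and $R$ in Lemma 5.1 do not depend on it. ∎

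### 5.3. Changing the class

**Lemma 5.3.** *Suppose that $\rho(\alpha),\rho(\beta)>0$, that $\langle\alpha,\beta\rangle=\pm1$, and that $\rho$ does not vanish on $\{\alpha,\beta\}^\perp$. Then $\mathfrak L_\alpha=\mathfrak L_\beta$.*

*Proof.* Take a one-vertex type of genus $g-1$, with consecutive half-edges $v$ (outgoing) and $u$ (incoming). Replace the pair $v,u$ by

$$\alpha^{\rm out},\;u,\;\beta^{\rm out},\;\alpha^{\rm in},\;v,\;\beta^{\rm in}.$$

This inserts $\alpha$ and $\beta$ once into each of the two lines, so it defines a type of genus $g$. In it, $\alpha$ and $\beta$ are linked and $w(\alpha)=w(\beta)=1$.

Exchanging their names if necessary, we can mark this type so that the two letters have the given classes. Apply Lemma 2.2 to $\{\alpha,\beta\}^\perp$. We can then choose the marking so that the other lengths tend to infinity, with ratios converging to positive limits.

For such a diagram, Lemma 2.1(1) lengthens $\beta$ to at least $R|\alpha|$ while changing the other lengths by bounded amounts. So the diagram lies in $\mathfrak L_\alpha$. In the same way it lies in $\mathfrak L_\beta$. ∎

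*End of the proof of Theorem 2.3.* Put $\mathfrak L_{-\alpha}=\mathfrak L_\alpha$, and write $\rho=\langle v,\cdot\rangle$ with $v\in H\otimes\mathbb R$. The last hypothesis of Lemma 5.3 says that $v\notin\mathbb R\alpha+\mathbb R\beta$.

Let $\alpha,\alpha'$ have non-zero periods and form a basis of a primitive sublattice of rank two. For each sign, the classes $\beta$ with $\langle\alpha,\beta\rangle=1$ and $\langle\alpha',\beta\rangle=\pm1$ form an affine lattice of rank $2g-2\ge2$. For at least one sign, $\rho$ does not vanish identically on this affine lattice. Otherwise $v$ would be proportional to both $\alpha-\alpha'$ and $\alpha+\alpha'$.

Since $\rho(\alpha)\neq0$, we have $v\notin\mathbb R\alpha$. So the condition $v\in\mathbb R\alpha+\mathbb R\beta$ excludes at most a line of classes $\beta$, and likewise for $\alpha'$. We can therefore choose $\beta$ with $\mathfrak L_\alpha=\mathfrak L_\beta=\mathfrak L_{\alpha'}$.

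Two arbitrary primitive classes $\alpha,\alpha'$ with non-zero periods lie in a primitive sublattice $P$ of rank at most two. Choose $\alpha''$ with primitive image in $H/P$. Adding $\alpha$ if necessary, we may assume $\rho(\alpha'')\ne0$. The previous case gives $\mathfrak L_\alpha=\mathfrak L_{\alpha''}=\mathfrak L_{\alpha'}$. By Proposition 5.2, the fiber has a single leaf. ∎

## 6. Proofs of the main results

We use two standard constructions.

First, one may replace the lengths of a diagram by arbitrary complex numbers with positive real part, gluing two domains bounded by broken lines. This gives a form in the same stratum. Every form without vertical saddle connections arises in this way [B, §3.3].

Second, a zero of order $m$ can be broken up isoperiodically into labelled zeros of orders $n_i$ with sum $m$ (see [KZ, CDF]). The nearby forms so obtained are described by the local model $\prod(z-z_i)^{n_i}\,dz$, with distinct $z_i$ near $0$. They form a connected set. Hence breaking up zeros sends each leaf into a well-defined leaf, and the result does not depend on the order in which the zeros are broken.

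### 6.1. Proof of Theorem 1.1

*Every fiber meets every component of the stratum.* Each component contains a diagram: take a form without vertical saddle connections and shrink the imaginary parts to zero. The characters of the diagrams of that type fill an open cone.

After a rotation we may assume $\operatorname{Re}\rho\ne0$. By Lemma 2.2, some marking puts $\operatorname{Re}\rho$ in this cone. Adding suitable imaginary parts realizes $\rho$. So all fibers are non-empty, and they are disconnected when the stratum is.

It remains to prove connectedness under $(*)$.

*Two diagrams with the same real character lie in the same leaf.* Given a diagram with several vertices, colour one vertex black and the others white. By Lemma 3.1(1), flows lead to a diagram in which a single letter can be collapsed, merging two vertices. Repeating this, we see that the leaf is obtained by breaking up the zero of a one-vertex diagram.

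By $(*)$, either $\mu=(1,1)$ or some odd $m_j$ differs from $g$. In both cases Theorem 2.3 applies to a pair $(2g-m_j,m_j)$. So the openings of any two one-vertex diagrams with the same character lie in one leaf of that stratum. Breaking up the zero of order $2g-m_j$ proves the assertion.

*General characters.* Let $X,X'\in\mathfrak F(\rho,\mu)$. Saddle connections occur in countably many directions. After a rotation, we may thus assume that neither form has a vertical one and that $\operatorname{Re}\rho\neq0$.

Multiply all imaginary parts by $t\in(0,1]$. This gives forms $X_t,X_t'$ with character $\rho_t=\operatorname{Re}\rho+it\operatorname{Im}\rho$. As $t\to0$, they converge to diagrams with character $\operatorname{Re}\rho$, and these are joined by a path in their fiber.

The period map is a submersion and the path is compact. So $X_t$ and $X'_t$ are joined in $\mathfrak F(\rho_t,\mu)$ for small $t$. Applying the matrix $\operatorname{diag}(1,1/t)$ joins $X$ to $X'$ in $\mathfrak F(\rho,\mu)$. ∎

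### 6.2. Proof of Corollary 1.2

By Theorem 1.1, the marked forms lying over the leaf are exactly those whose character is in the orbit of $\rho$. The period map is continuous and open, so taking preimages commutes with taking closures.

The second assertion is Kapovich's description of the orbit closures of characters of positive volume for $g\ge3$ ([K]; see [W2, Theorem 2.1]). Complex conjugation gives the case of negative volume. ∎

### 6.3. Proof of Theorem 1.3

Choose an oriented basis of $\Gamma$. A character with image $\Gamma$ and the given volume then corresponds to a basis $(x,y)$ of a primitive sublattice of $H$ with $\langle x,y\rangle=d$. We show that such pairs form one $\mathrm{Sp}(H)$-orbit.

In a suitable symplectic basis $(e_i,f_i)$ we have $x=e_1$ and $y=se_1+df_1+ne_2$, with $\gcd(n,d)=1$. Use the maps $E_\gamma$ of §5.1 with $\alpha=e_1$. Applying $E_{f_2}$ makes the component of $y$ in $\{e_1,f_1\}^\perp$ primitive, so we may assume $n=1$. Applying $E_{-sf_2}$ then makes $s=0$ and keeps that component primitive. Thus every pair is equivalent to $(e_1,\;df_1+e_2)$.

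By Theorem 1.1, there is exactly one leaf $\mathfrak L$ with the given data. Now let $k=2$. Each $A\in\mathrm{SL}(\Gamma)$ preserves the period group and the volume. It therefore maps $\mathfrak L$ affinely to itself, with derivative $A$.

For the converse, let $\Lambda$ be the group generated by the vectors of the maximal straight segments of $\mathfrak L$ that have finite length. The Veech group preserves $\Lambda$.

As long as the relative period stays away from $\Gamma$, all saddle connections have length bounded below, and the zeros can be moved further. So a segment can only end where the relative period lies in $\Gamma$. This gives $\Lambda\subset\Gamma$.

Moreover $\Lambda\ne0$. Indeed, take a slide along a letter $\alpha$ in the fiber of $\operatorname{Re}\rho$, which exists by Proposition 4.1. Restoring the imaginary parts turns it into a maximal segment of $\mathfrak L$ with vector $\pm\rho(\alpha)$.

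A non-zero subgroup of $\Gamma$ invariant under $\mathrm{SL}(\Gamma)$ is of the form $n\Gamma$. Hence the Veech group is contained in $\mathrm{SL}(\Gamma)$. ∎

## References

[ACD] L. Arzhakova, G. Calsamiglia, B. Deroin, *Isoperiodic meromorphic forms with at least three simple poles*, arXiv:2508.00099.

[B] C. Boissy, *Connected components of the strata of the moduli space of meromorphic differentials*, Comment. Math. Helv. 90 (2015); arXiv:1211.4951.

[CD] G. Calsamiglia, B. Deroin, *Isoperiodic meromorphic forms: two simple poles*, arXiv:2109.01796.

[CDF] G. Calsamiglia, B. Deroin, S. Francaviglia, *A transfer principle: from periods to isoperiodic foliations*, Geom. Funct. Anal. 33 (2023); arXiv:1511.07635.

[FTZ] G. Faraco, G. Tahar, Y. Zhang, *Isoperiodic foliation of the stratum $\Omega\mathcal M_1(1,1,-2)$*, arXiv:2305.06761.

[K] M. Kapovich, *Periods of abelian differentials and dynamics*, Contemp. Math. 744 (2020).

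[KLS] I. Krichever, S. Lando, A. Skripchenko, *Real-normalized differentials with a single order 2 pole*, arXiv:2010.09358.

[KZ] M. Kontsevich, A. Zorich, *Connected components of the moduli spaces of Abelian differentials with prescribed singularities*, Invent. Math. 153 (2003).

[Mc] C. McMullen, *Moduli spaces of isoperiodic forms on Riemann surfaces*, Duke Math. J. 163 (2014).

[N] M. Nenasheva, *Principal stratum in the moduli space of real-normalized differentials with a single pole*, arXiv:2401.03199.

[W1] K. Winsor, *Dynamics of the absolute period foliation of a stratum of holomorphic 1-forms*, arXiv:2109.12669.

[W2] K. Winsor, *Isoperiodic forms and invariant subvarieties of connected strata*, arXiv:2606.01587.
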